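\documentclass[11pt]{amsart}
\usepackage{fullpage,url,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Cer}{Cer}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of non-vanishing for Ceresa cycles of $X_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lupoian and Rawson showed that the Ceresa cycle of a non-hyperelliptic modular curve $X_0(p)$ has infinite order modulo rational equivalence. Their proof depends on computer calculations at more than a thousand primes. We give a proof that can be checked by hand. The main step compares the fixed points of the correspondences $T_nw_N$ for five values of $n$: if the cycle were torsion, the Hasse--Weil bound would force the canonical class to be cuspidal. The same argument shows that the Ceresa cycle of $X_0(N)$ has infinite order for every $N>10^{11}$.
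\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $C$ be a smooth projective curve of genus $g\ge2$ over $\overline{\Q}$, with Jacobian $J$. Choose a divisor class $e$ for which $(2g-2)e$ is the canonical class $K_C$, and embed $C$ in $J$ by $x\mapsto x-e$. The \textit{Ceresa cycle} is the class
\[
\Cer(C)=[C]-[-1]^*[C]\in\CH_1(J)\otimes\Q .
\]
It vanishes when $C$ is hyperelliptic, since we may take $e$ to be a Weierstrass point, and then $-1$ preserves $C$. It does not vanish for a very general complex curve of genus at least $3$ \cite{Ceresa}.

\subsection{Main Results}
Write $\Cer(N)$ for $\Cer(X_0(N))$. In genus at most $1$ the cycle is zero for any base point, and we set $\Cer(N)=0$. Our purpose is to give a simpler proof of the following theorem of Lupoian and Rawson \cite[Theorem 1.1]{LR}.

\begin{theorem}\label{THM1}
For a prime $p$, we have $\Cer(p)\ne0$ if and only if $p>71$ or $p\in\{43,53,61,67\}$.
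\end{theorem}

By Ogg \cite{Ogg}, these are exactly the primes for which $X_0(p)$ has genus at least $2$ and is not hyperelliptic. Thus only the non-vanishing needs proof.

As in \cite{LR}, we start from the fact that the vanishing of $\Cer(N)$ expresses the fixed points of every correspondence in terms of the canonical class. Let $\xi\in J_0(N)(\Q)\otimes\Q$ be the difference between $e$ and a cusp, and let $w$ be the Fricke involution. Our observation is that these expressions are incompatible with one another. The fixed points of $T_{n\ell^2}w$ are obtained from those of $T_nw$ by applying $T_\ell$, so comparing the two gives a polynomial in the Hecke operators that kills $\xi$. Three such polynomials in $T_2$ and $T_3$ have no common zero allowed by the Hasse--Weil bound. Therefore
\[
\Cer(p)=0\quad\Longrightarrow\quad\xi=0
\]
for every $p>71$ (Proposition \ref{key}). The four smaller primes take a few more lines.

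It remains to exclude the case $\xi=0$. For $p\equiv5,7\bmod 12$ it would make two distinct points of $X_0^+(p)$ linearly equivalent. For $p\equiv1\bmod12$ it would make $j(2i)-j(i)$ divisible by $16$. For $p\equiv11\bmod12$ the class $\xi$ is always zero, and we show instead that a Heegner divisor of very small degree would be principal.

The numerical input consists of eleven class numbers, the value $j(2i)=66^3$, and a few tabulated Hecke eigenvalues at levels $43,53,61,67$. The method also applies to composite level.

\begin{theorem}\label{THM2}
If $N>10^{11}$, then $\Cer(N)\ne0$.
\end{theorem}

This contains \cite[Theorem 1.2]{LR}, where the bound exceeds $10^{23}$.

\subsection{Future Directions}
We have not tried to optimise the bound in Theorem \ref{THM2}. Since Proposition \ref{key} needs no information on the torsion or rank of the Jacobian, it is natural to look for an analogue on Shimura curves, with the Hodge class in place of the cusps. We do not pursue this here.

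\subsection{Related Works}
The closest work is \cite{LR}. From it we take the use of Hecke and Atkin--Lehner correspondences, the passage to $X_0^+(p)$ through Mazur's theorem, the division into classes modulo $12$, the use of Mazur's degree bound when $p\equiv11\bmod12$, and the use of coverings at composite level. In \cite{LR}, individual divisors are shown to be non-torsion by reduction at the bad prime $p$. This takes eleven congruence classes treated by factoring large integers, a monodromy and B\'ezout argument for a twelfth, and machine checks of about $1900$ remaining primes. Their second theorem also uses the Gross--Zagier formula, Bloch's theorem on the Fermat quartic, and numerical periods. We need none of these steps, and we assume no result of \cite{LR}.

The points attached to correspondences in Section \ref{shadows} are the Chow--Heegner points of Darmon, Rotger and Sols \cite{DRS}; the name ``shadow'' comes from \cite{ELS}. Their relation with Heegner divisors is studied in \cite{DF}. Kerr, Li, Qiu and Yang \cite{KLQY} combine correspondences so as to isolate one Heegner divisor on certain covers of $X_0(N)$, and \S\ref{eleven} uses an elementary form of that idea. For the divisors of elliptic points that make up $\xi$, see \cite{Menares}.

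The fixed point counts of Section \ref{fixed} go back to Hurwitz and Eichler, and the action of Hecke operators on CM divisors is also classical (see \cite{GKZ}). We prove the cases we use. Congruences between CM points modulo the square of a prime appear in work of Buium and Poonen \cite{BP}, and combining $T_\ell-\ell-1$ with a gonality bound is a familiar device (see \cite{DKSS}). To our knowledge, the comparison of shadows in Proposition \ref{key} and the argument of \S\ref{one} are new.

More recently, Grube \cite{Grube} has used shadows to study the Ceresa cycle of $X_0^+(p)$. Non-vanishing for that curve implies it for $X_0(p)$, but this cannot reach the levels where the quotient has genus $1$ or $2$. The preprint \cite{Arakelov} approaches large levels through the height of the modified diagonal cycle.

\subsection{Notation and Conventions}
A non-cuspidal point of $X_0(N)$ is a pair $x=(E,G)$, with $G\subset E$ cyclic of order $N$. We write:
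\begin{itemize}
\item $\End(x)$ for the ring of endomorphisms of $E$ preserving $G$, and $\Aut(x)$ for its units;
\item $c_0,c_\infty$ for the cusps $0,\infty$, and $w$ for the Fricke involution;
\item $T_n$, for $n$ prime to $N$, for the Hecke correspondence given by the quotients by all subgroups of order $n$, and $\sigma(n)=\sum_{d\mid n}d$ for its degree;
\item $\OO_m$ for the quadratic order of discriminant $-m$, and $h(-m)$ for its class number;
\item $D_m$ for the sum of the points $x$ with $\End(x)\cong\OO_m$, which is zero if there are none;
\item $[D]$ for the class of $D-\deg(D)c_\infty$ in $J_0(N)(\overline\Q)\otimes\Q$, and $\xi=[e]$.
\end{itemize}
Differences of cusps are torsion by the Manin--Drinfeld theorem \cite{Drinfeld}. Hence $D\mapsto[D]$ kills the cusps and commutes with $w$ and the $T_n$. In particular $w\xi=\xi$.

\subsection{Outline}
Sections \ref{shadows} and \ref{modular} collect background on shadows and on modular curves. Section \ref{fixed} describes the fixed points we need. The two theorems are proved in Sections \ref{proof1} and \ref{proof2}.

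\section{Modified Diagonal Cycles and Shadow Points}\label{shadows}
For $\epsilon\in\Pic(C)\otimes\Q$ of degree $1$, the \textit{modified diagonal cycle} in $\CH_1(C^3)\otimes\Q$ is
\[
\Gamma^3(C,\epsilon)=\Delta_{123}-\Delta_{12}\epsilon_3-\Delta_{13}\epsilon_2-\Delta_{23}\epsilon_1+\epsilon_2\epsilon_3+\epsilon_1\epsilon_3+\epsilon_1\epsilon_2 .
\]
Here $\epsilon_i=\pr_i^*\epsilon$, and $\Delta_I$ is the locus where the coordinates indexed by $I$ agree.

\begin{theorem}[Zhang {\cite[Theorem 1.5.5]{Zhang}}]
We have $\Cer(C)=0$ if and only if $\Gamma^3(C,e)=0$.
\end{theorem}

\begin{definition}
Let $T$ be a symmetric correspondence on $C$, of degree $d$ over each factor. Its \textit{fixed point divisor} $F_T$ is its restriction to the diagonal $\Delta$; in particular $F_\Delta=-K_C$. Its \textit{shadow} is
\[
\Sh(T)=F_T-(\deg F_T-2d)e-2Te\in\Pic(C)\otimes\Q .
\]
\end{definition}

\begin{proposition}\label{shadow}
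Suppose that $\Cer(C)=0$. Then $\Sh(T)=0$ for all symmetric $T$. Moreover, $\Cer(C')=0$ for every curve $C'$ of genus at least $2$ covered by $C$.
\end{proposition}
\begin{proof}
The map $z\mapsto\pr_{3*}(z\cdot\pr_{12}^*T)$ sends the seven terms of $\Gamma^3(C,\epsilon)$ to
\[
F_T,\quad-\deg(F_T)\epsilon,\quad-T\epsilon,\quad-T\epsilon,\quad d\epsilon,\quad d\epsilon,\quad0 .
\]
Taking $\epsilon=e$ proves the first claim. Taking $T=\Delta$ shows that $\Gamma^3(C,\epsilon)$ can vanish only when $\epsilon=e$. A covering $f:C\to C'$ pushes $\Gamma^3(C,e)$ forward to $\deg(f)\,\Gamma^3(C',f_*e)$. So the latter cycle vanishes, $f_*e$ is the normalised canonical class of $C'$, and $\Cer(C')=0$.
\end{proof}

The correspondences $T_n$ and $T_nw$ on $X_0(N)$ are symmetric of degree $\sigma(n)$. If $T$ is either of them, we obtain
\begin{equation}\label{rel}
\Cer(N)=0\quad\Longrightarrow\quad[F_T]=\bigl(\deg F_T-2\sigma(n)+2T\bigr)\xi .
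\end{equation}

\section{Background on Modular Curves}\label{modular}
From now on $p$ denotes a prime with $p>71$ or $p\in\{43,53,61,67\}$. Let $\pi:X_0(p)\to X^+$ be the quotient by $w$, and let $J^+$ be the Jacobian of $X^+$. For these primes $X^+$ has positive genus \cite{Ogg}.

\subsection{Torsion and CM Divisors}
Since $\pi$ is ramified, $\pi^*$ identifies $J^+$ with $(1+w)J_0(p)$.

\begin{theorem}[Mazur {\cite[Theorem 3 and Chapter III]{Mazur}}]\label{mazur}
The group $J^+(\Q)$ is torsion-free.
\end{theorem}

Let $-m$ be a discriminant prime to $p$. If $-m$ is not a square modulo $p$, then $D_m=0$. Otherwise $D_m$ consists of the $2h(-m)$ points $(E,E[\mathfrak p])$ with $\End(E)=\OO_m$ and $\mathfrak p\mid p$. These are permuted freely by $w$, as $\sqrt{-p}\notin\OO_m$. In either case $D_m=\pi^*P_m$ for a rational divisor $P_m\ge0$ on $X^+$. Let $x_m\in J^+(\Q)$ be the class of $P_m-\deg(P_m)c_\infty$.

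\begin{corollary}\label{points}
Every integral linear relation among these classes $[D_m]$ holds among the points $x_m$. If $D_m\neq0$ and $h(-m)=1$, then $x_m$ has infinite order.
\end{corollary}
\begin{proof}
We have $\pi_*[D_m]=2x_m$, and distinct points on a curve of positive genus are not linearly equivalent. Now apply Theorem \ref{mazur}.
\end{proof}

The class number formula and the standard estimate $L(1,\chi_{-m})<\log m$ give
\begin{equation}\label{classbound}
h(-m)\le\tfrac13\sqrt m\log m\qquad(m>4).
\end{equation}

\subsection{The Canonical Class}
The elliptic points of $X_0(N)$ are the points of $D_3$ and $D_4$. They correspond to the roots modulo $N$ of $t^2+t+1$ and $t^2+1$ respectively. Away from the cusps, the $6$-fold differential $\eta(\tau)^{24}(d\tau)^6$ has divisor $-4D_3-3D_4$. Hence
\begin{equation}\label{canonical}
12(g-1)\,\xi=-4[D_3]-3[D_4].
\end{equation}
The three subgroups of order $2$ of $\mathbb C/\OO_3$ all have quotient $\mathbb C/\OO_{12}$. For $\mathbb C/\OO_4$, one is the kernel of $1+i$ and the other two have quotient $\mathbb C/\OO_{16}$. So on $X_0(p)$,
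\begin{equation}\label{T2}
T_2D_3=3D_{12},\qquad T_2D_4=D_4+2D_{16}.
\end{equation}

\subsection{Primes of Good Reduction}\label{good}
For a prime $\ell\nmid N$, the curve $X_0(N)$ has a smooth proper model over $\Z_\ell$, whose quotient by $w$ is again smooth \cite{KM}. CM points have integral $j$-invariant, so they never reduce to cusps. By the Eichler--Shimura congruence \cite[Chapter 8]{DS}, $T_\ell$ reduces to the sum of the graph of Frobenius and its transpose. This has the following consequences on both curves.
\begin{itemize}
\item[(a)] If $x$ reduces to an $\F_\ell$-rational point, then all points of $T_\ell x$ have the same reduction as $x$. Likewise, $T_\ell$ acts as $\ell+1$ on the $\F_\ell$-points of the Jacobian.
\item[(b)] (Hasse--Weil bound.) The eigenvalues of $T_\ell$ on holomorphic differentials are algebraic integers, all of whose conjugates lie in $[-2\sqrt\ell,2\sqrt\ell]$.
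\end{itemize}

The first bound below is Mazur's \cite[Chapter III, \S2]{Mazur}, and the method is Ogg's \cite{Ogg}.

\begin{proposition}\label{ogg}
Let $P$ be an effective rational divisor of degree $d>0$ on $X^+$, supported on CM points, with $P\sim dc_\infty$. Then $p<96d$. If $2$ splits in the CM fields of all these points, then $p<72d$.
\end{proposition}
\begin{proof}
Take $f\in\Q(X_0(p))$ with divisor $\pi^*P-d(c_0+c_\infty)$. After scaling, $f$ reduces modulo $2$ to a function of degree $2d$ with poles only at the cusps. The supersingular elliptic curve in characteristic $2$ has $24$ automorphisms, and has a model over $\F_4$ with Frobenius $-2$. So $X_0(p)(\F_4)$ contains at least $(p+1)/12$ supersingular points. The reduction of $f$ maps them to $\F_4$, whence $(p+1)/12\le4\cdot2d$. Under the second hypothesis the zeros of $f$ have ordinary reduction, so the value $0$ is excluded and $(p+1)/12\le3\cdot2d$.
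\end{proof}

\section{Fixed Points of Hecke Correspondences}\label{fixed}

\begin{proposition}\label{mult}
Let $T$ be the correspondence on $X_0(N)$ defined by a finite union $S$ of double cosets of $\Gamma_0(N)$ in $\mathrm{PGL}_2^+(\Q)$, with $1\notin S$. Then a non-cuspidal point $x$ has the same multiplicity in $F_T$ as in $Tx$.
\end{proposition}
\begin{proof}
Let $\tau\in\mathbb H$ lie over $x$, with ramification index $r$. The pullback of $T$ to $\mathbb H\times\mathbb H$ is the sum of the graphs of the elements of $S$. A non-identity element fixing $\tau$ has derivative different from $1$ there, so its graph is transverse to the diagonal. The multiplicity of $x$ in $F_T$ is therefore $\frac1r\#\{\alpha\in S:\alpha\tau=\tau\}$. This is also the number of cosets $\Gamma_0(N)\alpha\subset S$ for which $\alpha\tau$ lies over $x$.
\end{proof}

\begin{definition}
A positive integer $n$ is \textit{admissible} if it is prime to $N$, if $4n<N$, and if either $N$ is prime or $(n+1)^2<N$. For such $n$, let $W_n$ be the sum, with multiplicity one, of the points $(E,G)$ such that $E$ has an endomorphism $\theta$ with $\theta^2=-nN$ and $\theta G=0$.
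\end{definition}

\begin{proposition}\label{Wn}
If $n$ is admissible, then $F_{T_nw}=W_n$, and $\Aut(x)=\{\pm1\}$ for every point $x$ of $W_n$.
\end{proposition}
\begin{proof}
The multiplicity of $x=(E,G)$ in $T_nwx$ counts the kernels of the endomorphisms $\theta$ of $E$ satisfying
\[
\deg\theta=nN,\qquad\theta G=0,\qquad\theta E[N]=G .
\]
Let $t$ be the trace of such a $\theta$. Then $t\theta=\theta^2+nN$ kills $E[N]$, so $tG=0$ and $N\mid t$. As $t^2\le4nN<N^2$, we get $t=0$ and $\theta=\pm\sqrt{-nN}$. Conversely, if $\theta^2=-nN$ and $\theta G=0$, then $\ker\theta\cap E[N]=G$, and hence $\theta E[N]=G$. So the multiplicity is $1$ on $W_n$ and $0$ elsewhere, and Proposition \ref{mult} gives the first claim away from the cusps. The group $\Aut(x)$ acts freely on the two solutions $\pm\theta$, which gives the second.

The correspondence $T_nw$ is defined by integer matrices of determinant $nN$ and trace divisible by $N$. If it fixed a cusp, one of these would have integer eigenvalues $\lambda,\mu$, which we may take to be positive. From $\lambda\mu=nN$ and $N\mid\lambda+\mu$ we see that $N$ divides $\lambda^2$ and $\mu^2$. For $N$ prime this gives $N\mid n$. In general it gives $\lambda,\mu\ge\sqrt N$, so that $N\le\lambda+\mu\le(n+1)\sqrt N$. Either way $n$ is not admissible.
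\end{proof}

\begin{proposition}\label{hecke}
Let $\ell$ be a prime such that $n\ell^2$ is admissible and $\Z[\sqrt{-nN}]$ is maximal at $\ell$. Let $\chi$ be the Kronecker symbol $\left(\frac{-4nN}{\ell}\right)$. Then, as divisors,
\[
W_{n\ell^2}=(T_\ell-\chi)W_n .
\]
\end{proposition}
\begin{proof}
Put $\theta=\sqrt{-nN}$. If $x$ lies in $W_n$ and $\phi:x\to y$ is an $\ell$-isogeny, the endomorphisms $\ell\theta$ and $\phi\theta\hat\phi$ show that $x$ and $y$ lie in $W_{n\ell^2}$. So it suffices to find the multiplicity in $T_\ell W_n$ of a point $y=(\mathbb C/L,G)$ of $W_{n\ell^2}$. None of these points has extra automorphisms, so by duality this is the number of points of $T_\ell y$, with multiplicity, that lie in $W_n$. Equivalently, it is the number of $\theta$-stable lattices $L'\supset L$ of index $\ell$; the condition on $G$ is automatic because $\ell\nmid N$.

If $y$ lies in $W_n$, then $L/\ell L$ is free of rank one over $\Z[\theta]/\ell$, and there are $1+\chi$ such lattices. Otherwise $\ell\theta$ is non-zero and nilpotent on $L/\ell L$. Then the $\theta$-stable lattice $L+\theta L$ contains $L$ with index $\ell$, and it is the only choice of $L'$. Thus $T_\ell W_n=(1+\chi)W_n+(W_{n\ell^2}-W_n)$.
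\end{proof}

Finally we treat $T_n$ itself when there are no elliptic points. Let $Z_m=\sum_{f^2\mid m}D_{m/f^2}$ be the sum of the points $x$ with $\End(x)\supset\OO_m$.

\begin{proposition}\label{Tn}
Let $N=p\equiv11\bmod12$ and $n<p$. Then $[F_{T_n}]=\sum_{t\in\Z,\ t^2<4n}[Z_{4n-t^2}]$.
\end{proposition}
\begin{proof}
Here $D_3=D_4=0$, so $[F_\Delta]=0$ by \eqref{canonical}. We may therefore discard the diagonal component of $T_n$, which is present when $n$ is a square. By Proposition \ref{mult}, the multiplicity of a non-cuspidal point $x$ is then half the number of elements of norm $n$ in $\End(x)\setminus\Z$. There are two such elements of trace $t$ if $\End(x)\supset\OO_{4n-t^2}$, and none otherwise.
\end{proof}

\section{Proof of Theorem \ref{THM1}}\label{proof1}

\subsection{Eigenvalue Arguments}

\begin{proposition}\label{key}
Let $N$ be a prime greater than $72$, or an integer greater than $361$ and prime to $6$. If $\Cer(N)=0$, then $\xi=0$.
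\end{proposition}
\begin{proof}
The integers $1,2,8,9,18$ are admissible. Put $k_n=\frac12\deg W_n$. Since $w\xi=\xi$, Proposition \ref{Wn} and \eqref{rel} give
\[
[W_n]=2\bigl(k_n-\sigma(n)+T_n\bigr)\xi .
\]
Substitute this into Proposition \ref{hecke}. Taking degrees in that proposition gives $k_{n\ell^2}=(\ell+1-\chi)k_n$, and we find
\begin{equation}\label{master}
k_n(\ell+1-T_\ell)\,\xi=\Bigl(\sigma(n\ell^2)-T_{n\ell^2}-(T_\ell-\chi)\bigl(\sigma(n)-T_n\bigr)\Bigr)\xi .
\end{equation}

Suppose that $\xi\ne0$. Its annihilator in the commutative algebra $\Q[T_2,T_3,w]\subset\End(J_0(N))\otimes\Q$ lies in a maximal ideal, and this algebra acts faithfully on holomorphic differentials. So there is a $w$-invariant eigendifferential whose eigenvalues $a,b$ under $T_2,T_3$ satisfy every polynomial relation that $T_2,T_3$ satisfy on $\xi$.

We use \eqref{master} for $(n,\ell)=(1,3)$, $(2,2)$ and $(2,3)$, noting that $\chi=0$ in the second case. As $T_9=T_3^2-3$, $T_8=T_2^3-4T_2$ and $T_{18}=T_2T_9$, we obtain
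\begin{align}
(4-b)k_1&=(4-b)(4+b),\label{e1}\\
(3-a)k_2&=(3-a)(a^2+2a+5),\label{e2}\\
(4-b)k_2&=39-3b+3\chi-a(b^2-b-3+\chi),\qquad\chi=\pm1.\label{e3}
\end{align}
By the Hasse--Weil bound, $b\neq4$ and $a\ne3$. Thus $b=k_1-4$ is rational, so it is an integer with $|b|\le3$, and $k_2=(a+1)^2+4$.

If $a$ is irrational, its coefficient in \eqref{e3} must vanish. Then $\chi=1$ and $(b,k_2)$ is $(-1,9)$ or $(2,18)$. So $a$ is conjugate to $-1-\sqrt5$ or $-1-\sqrt{14}$, both of which are less than $-2\sqrt2$. Hence $a$ is an integer with $|a|\le2$, and \eqref{e3} reads as follows.
\[
\begin{array}{r|r|l}
a&k_2&\text{equation \eqref{e3}}\\ \hline
-2&5&2b^2=-13-5\chi\\
-1&4&b^2=-20-4\chi\\
0&5&2b=-19-3\chi\\
1&8&(b-3)^2=19+2\chi\\
2&13&2(b-3)^2=11+\chi
\end{array}
\]
None of these has an integer solution with $|b|\le3$.
\end{proof}

\begin{remark}
The hyperelliptic curve $X_0(37)$ provides a check. There $1,2,8,9$ are admissible but $18$ is not. We have $k_1=1$ and $k_2=5$, and the eigenvalues $(a,b)=(-2,-3)$ of $X_0^+(37)$ do satisfy \eqref{e1} and \eqref{e2}.
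\end{remark}

\begin{proposition}\label{small}
Let $p\in\{43,53,61,67\}$. If $\Cer(p)=0$, then $\xi=0$.
\end{proposition}
\begin{proof}
Suppose that $\Cer(p)=0$ and $\xi\ne0$. Since $9$ is admissible, \eqref{e1} still holds, so $k_1-4$ is an eigenvalue of $T_3$ on the differentials of $X^+$. By Riemann--Hurwitz, $k_1=g+1-2g^+$, where $g^+$ is the genus of $X^+$. The tables of newforms \cite{Cremona,LMFDB} give
\[
\begin{array}{c|cccc}
p&43&53&61&67\\ \hline
(g,g^+)&(3,1)&(4,1)&(4,1)&(5,2)\\
k_1-4&-2&-1&-1&-2\\
\text{eigenvalues of $T_3$ on $X^+$}&-2&-3&-2&(-3\pm\sqrt5)/2
\end{array}
\]
This leaves $p=43$, where $X^+$ is an elliptic curve on which both $T_2$ and $T_3$ act as $-2$.

The orders with an element of norm $3$ are $\OO_3$ and $\OO_{12}$, with one such element up to units, and $\OO_8$ and $\OO_{11}$, with two. At level $43$ we have $D_{11}=0$, while $D_3,D_8,D_{12}$ have degree $2$. At each cusp $T_3$ has the two branches $q'=q^3$ and $q=q'^3$. So Proposition \ref{mult} gives
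\[
F_{T_3}=D_3+D_{12}+2D_8+2c_0+2c_\infty ,
\]
which has degree $12$. By \eqref{rel}, $[F_{T_3}]=(4+2T_3)\xi$, and this is killed by $\pi_*$. Therefore $x_3+x_{12}+2x_8=0$. By \eqref{T2} we have $3x_{12}=-2x_3$, so $x_3=-6x_8$. But $J^+(\F_3)$ has order $4-(-2)=6$. Hence the CM point $P_3$ reduces to the cusp modulo $3$, which is impossible.
\end{proof}

For the rest of the section we assume that $\Cer(p)=0$ and seek a contradiction. By the last two propositions $\xi=0$, so \eqref{canonical} and Corollary \ref{points} give
\begin{equation}\label{x34}
4x_3+3x_4=0 .
\end{equation}

\subsection{Primes congruent to 5 or 7 modulo 12}
Exactly one of $D_3$ and $D_4$ is non-zero, so \eqref{x34} contradicts Corollary \ref{points}.

\subsection{Primes congruent to 1 modulo 12}\label{one}
Now $P_3,P_4,P_{12},P_{16}$ are rational points of $X^+$. Apply $T_2-3$ to \eqref{x34}, use \eqref{T2}, and divide by $6$ using Theorem \ref{mazur}. The result is
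\[
x_{16}-x_4=-2(x_{12}-x_3).
\]
We work with the smooth models over $\Z_2$. By \S\ref{good}(a), $x_{12}-x_3$ vanishes modulo $2$. The kernel of $J^+(\Z/4\Z)\to J^+(\F_2)$ is an $\F_2$-vector space, so $x_{16}-x_4$ vanishes modulo $4$. As $X^+\to J^+$ is a closed immersion over $\Z_2$, it follows that $P_{16}\equiv P_4\bmod4$. The next proposition rules this out.

\begin{proposition}
The points $P_4$ and $P_{16}$ have distinct images in $X^+(\Z/4\Z)$.
\end{proposition}
\begin{proof}
The two points of $D_4$ are defined over $\Q(i)$ and are conjugate. Since $2$ ramifies in $\Q(i)$, they have the same reduction $y=(\bar E,\bar G)\in X_0(p)(\F_2)$. Here $\bar E$ is the supersingular reduction of the curve $E$ with $j(E)=1728$.

The zeros of $j-1728$ on $X_0(p)$, counted with multiplicity, correspond to the subgroups of order $p$ in $E$. Those reducing to $y$ form the orbit of $\bar G$ under $\Aut(\bar E)\cong\mathrm{SL}_2(\F_3)$. The stabiliser acts faithfully on $\bar G$, because $\deg(u-1)\le4<p$ for every automorphism $u$. So it is a cyclic subgroup of $\mathrm{SL}_2(\F_3)$ containing $i$, and has order $4$. The orbit therefore has size $6$. It accounts for the two simple zeros forming $D_4$ and for two double zeros.

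Write the completed local ring at $y$ as $\Z_2[[t]]$. By Weierstrass preparation,
\[
j-1728=(\text{unit})\cdot\phi(t)\,\psi(t)^2,
\]
where $\phi,\psi\in\Z_2[t]$ are monic quadratics congruent to $t^2$ modulo $2$, and $\phi$ cuts out $D_4$.

Let $Q$ be a point of $D_{16}$. It is defined over $\Q(i)$, and it reduces to $y$ by \eqref{T2} and \S\ref{good}(a). Thus $t(Q)\in(1+i)\Z_2[i]$, and $2\mid\psi(Q)$. Since $\pi$ is finite and $\pi^*P_4=D_4$, a local equation for the section $P_4$ pulls back to a unit multiple of $\phi$. If $P_{16}\equiv P_4\bmod4$, we therefore get $4\mid\phi(Q)$, and so $16\mid j(Q)-1728$. But
\[
j(Q)-1728=66^3-12^3=2^3\cdot3^6\cdot7^2 .\qedhere
\]
\end{proof}

\subsection{Primes congruent to 11 modulo 12}\label{eleven}
Since $\xi=0$, Proposition \ref{Tn} and \eqref{rel} give
\begin{equation}\label{Rn}
\sum_{t^2<4n}[Z_{4n-t^2}]=0\qquad(1\le n<p).
\end{equation}
Modulo $p$, the number $3$ is a quadratic residue and $-1$ is not. In particular $Z_m=0$ whenever $m$ is a non-zero residue.

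\subsubsection*{The case $p\equiv11\bmod24$}
Here $D_8\ne0$, and \eqref{Rn} with $n=3$ gives $x_8+x_{11}=0$. By Corollary \ref{points} we must have $D_{11}\neq0$, that is, $p$ is a square modulo $11$. Then $P_8+P_{11}\sim2c_\infty$, so $p<192$ by Proposition \ref{ogg}. Of the candidates $83,107,131,179$, only $179$ is a square modulo $11$. Modulo $179$ we have $5\equiv30^2$ and $19\equiv52^2$. So \eqref{Rn} with $n=5$ gives $x_{11}=0$, contradicting Corollary \ref{points}.

\subsubsection*{The case $p\equiv23\bmod24$}
Let $\ell$ be the least positive non-residue modulo $p$. It is prime, and $\ell\ge5$. We recall the classical bound for $\ell$. If $r=\lceil p/\ell\rceil$, then $0<r\ell-p<\ell$, so $r\ell$ is a residue and $r$ is not. Hence $r\ge\ell$, and $p>\ell(\ell-1)$.

If $n<\ell$ and $t$ is even, then $4n-t^2=4(n-t^2/4)$ is a residue. So only odd $t$ contribute to \eqref{Rn}, which becomes
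\[
[Z_{4n-1}]+[Z_{4n-9}]+[Z_{4n-25}]+\dots=0 .
\]
By induction, $[Z_{4n-1}]=0$ for all $n<\ell$. Let $m$ be whichever of $\ell$ and $3\ell$ is congruent to $3$ modulo $4$. Then $m=4n-1$ with $n<\ell$, and $-m$ is a fundamental discriminant which is a square modulo $p$. Thus $Z_m=D_m\neq0$ and $x_m=0$. Proposition \ref{ogg} now gives
\begin{equation}\label{squeeze}
\ell(\ell-1)<p<96\,h(-m).
\end{equation}
By \eqref{classbound} the right side is at most $32\sqrt{3\ell}\log(3\ell)$, which is less than $\ell(\ell-1)$ for $\ell\ge43$. For smaller $\ell$ the class numbers are
\[
\begin{array}{c|ccccccccccc}
\ell&5&7&11&13&17&19&23&29&31&37&41\\ \hline
m&15&7&11&39&51&19&23&87&31&111&123\\
h(-m)&2&1&1&4&2&1&3&6&3&8&2
\end{array}
\]
and \eqref{squeeze} leaves only $\ell=5,7,13$. In these cases $m\equiv7\bmod8$, so the second bound of Proposition \ref{ogg} applies. Hence either $p<144$, or $\ell=13$ and $p<288$. But the primes $p\equiv23\bmod24$ with $71<p<288$ are $167,191,239,263$, and their least non-residues are $5,7,7,5$. This contradiction completes the proof of Theorem \ref{THM1}. \qed

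\section{Proof of Theorem \ref{THM2}}\label{proof2}
At composite level we use the following bound in place of Proposition \ref{ogg}.

\begin{theorem}[Abramovich \cite{Abramovich}]\label{gonality}
A non-constant function on $X_0(M)$ has degree at least $7M/800$.
\end{theorem}

Suppose that $N>10^{11}$ and $\Cer(N)=0$. By Proposition \ref{shadow}, $\Cer(M)=0$ for every $M\mid N$. In particular $43\nmid N$, by Theorem \ref{THM1}.

We first choose a divisor $M\ge N/6$ of $N$ such that $\xi=0$ on $X_0(M)$. If $4\mid N$ or $9\mid N$, then $X_0(N)$ has no elliptic points, and we may take $M=N$ by \eqref{canonical}. Otherwise $M=N/\gcd(N,6)$ is prime to $6$, and Proposition \ref{key} applies.

On $X_0(M)$, relation \eqref{rel} for $T=w$ now says that $W_1-\deg(W_1)c_\infty$ defines a torsion point of $J_0(M)(\Q)$. Rational torsion injects into $J_0(M)(\F_{43})$ \cite[Appendix]{Katz}, so it is killed by $T_{43}-44$, by \S\ref{good}(a). Since $T_{43}c_\infty=44c_\infty$, the divisor
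\[
T_{43}W_1-44W_1=W_{43^2}-(44-\chi)W_1
\]
is principal; the equality is Proposition \ref{hecke}. This divisor is non-zero, because $W_{43^2}$ is reduced and $W_1$ contains the image of $i/\sqrt M$. So $X_0(M)$ has a non-constant function of degree at most $44\deg W_1$.

For a point $(E,G)$ of $W_1$, the group $G$ is the kernel of $\sqrt{-M}$. As $G$ is cyclic, $\sqrt{-M}$ is not divisible in $\End(E)$ by any integer greater than $1$. So $\End(E)$ is $\OO_{4M}$ or $\OO_M$, and \eqref{classbound} gives $\deg W_1\le\sqrt M\log(4M)$. By Theorem \ref{gonality},
\[
\sqrt M\le\frac{800\cdot44}{7}\log(4M).
\]
This is false for $M\ge10^{11}/6$. Indeed, at that value the left side exceeds $129000$ and the right side is below $126000$, and their ratio increases with $M$. \qed

\end{document}
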